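# An elementary proof of the one-dimensional symplectic inverse spectral theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vũ Ngọc showed that, generically, the semiclassical spectrum modulo $O(h^2)$ of a one-dimensional pseudodifferential operator determines its principal symbol up to symplectomorphism. We give a short proof whose only spectral input is the Bohr–Sommerfeld rule at regular energies. The periods are recovered by a pigeonhole argument on arithmetic progressions, and the symplectomorphism is built by sliding points along orbits. The proof needs the spectrum only modulo $o(h)$, and without multiplicities. We also show by an example that genericity must be required at critical levels, a case omitted from the original formal statement.

## 1. The theorem

Fix a spectral window $[E_0,E_1]$ with interior $I$. We use the setting of [V2].

**(A)** $P=P_h$ is a self-adjoint semiclassical pseudodifferential operator on $\mathbb R$, elliptic at infinity. Its Weyl symbol has an expansion $p+hp_1+\cdots$ in the class of functions all of whose derivatives are $O(\langle(x,\xi)\rangle^m)$. Some neighbourhood of $\bar I$ has compact preimage under $p$.

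**(M)** The critical points of $p$ over $\bar I$ are nondegenerate. Each level contains at most one local extremum and at most one saddle.

The finitely many critical values cut $I$ into open *regular intervals*. The preimage of a regular interval is a finite union of cylinders, each containing one closed orbit of every energy $E$ in that interval. The primitive periods $T_1(E),\dots,T_N(E)>0$ of these orbits are the *period functions*. A smooth function is *flat* at a point if it vanishes there with all its derivatives. Weak transversality is the following condition.

**(W)** On each regular interval, $jT_k-j'T_l$ is nowhere flat whenever $k\ne l$ and $j,j'$ are positive integers.

Call a critical value $c\in I$ a *tie* if, on one side of $c$, two different period functions are bounded near $c$ and differ by $O(|E-c|^\infty)$. Thus a tie is a flat contact of the kind forbidden by (W), with $j=j'=1$, that happens exactly at a critical level.

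We say that $P$ and $\tilde P$ have *the same spectrum modulo $o(h)$* if the following holds along some sequence $h\to0$: uniformly on compact subsets of $I$, each point of either spectrum is within $o(h)$ of the other spectrum. This is weaker than the agreement modulo $O(h^2)$, with multiplicities, assumed in [V2].

An *isomorphism* is a symplectomorphism $\Phi$ with $\tilde p\circ\Phi=p$.

**Theorem 1.** *Let $P$ and $\tilde P$ satisfy (A), (M), (W) and have the same spectrum modulo $o(h)$.*

*(a) If $p$ has no tie, there is an isomorphism $p^{-1}(I)\to\tilde p^{-1}(I)$.*

*(b) Even if $p$ has ties, for fixed $P$ the possible symbols $\tilde p$ form only finitely many isomorphism classes over $I$.*

### Relation to the original statement

Part (a) is Vũ Ngọc's theorem. In [V2, §2] and [V3], its hypothesis is that the graphs of the periods "intersect generically". The formal version in [V2, §5] spells this out as (W) between consecutive critical values, together with a discreteness condition that follows from (W). It imposes nothing on the two outer intervals, and it does not exclude ties.

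Read literally, that version is false, so these two additions cannot be dropped. In §5 we prove the following statement and also treat the outer intervals.

**Proposition 2.** *There are $P,\tilde P$ satisfying (A), (M), (W), with exactly the same eigenvalues and multiplicities for all small $h$, whose principal symbols are not isomorphic over $I$.*

### Previous proofs and what is new

The proof in [V2] starts from the regular Bohr–Sommerfeld rule and has three further ingredients.

1. It detects critical values using singular Bohr–Sommerfeld rules, both elliptic and hyperbolic [CP].
2. It finds the periods in the wavefront set of a trace, using Poisson summation and stationary phase.
3. It computes the invariants of a weighted Reeb graph using the isochore Morse lemma [CV], and then applies the classification of Dufour, Molino and Toulet [DMT].

The survey [V3] describes the same scheme, which Le Floch [LF] extended to Toeplitz operators. Colin de Verdière [C] also separates the wells of a Schrödinger operator by a trace formula and weak transversality. Izosimov, Khesin and Mousavi [IKM] give the classification in terms of measured Reeb graphs. I know of no simpler proof than these sources provide.

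The proof below uses none of the three ingredients. The first turns out to be unnecessary, the second is replaced by Lemma 3, and the third is replaced by a direct construction. Beyond calculus on surfaces, it uses only the ordinary Morse lemma, Borel's lemma, and the following standard result, which [V2] also takes as known. See [V1], and [V4, Theorem 6.1] for a detailed treatment of disconnected levels.

**Bohr–Sommerfeld rule.** *Assume (A), and let $E\in I$ be a regular value with period functions $T_1,\dots,T_N$, where $N\ge0$. There are smooth real functions $S_k,\sigma_k$ near $E$, with $S_k'=T_k$, that have the following property. In a fixed neighbourhood of $E$, every point of the spectrum is within $O(h^2)$ of a solution $\lambda$ of one of the conditions*
$$S_k(\lambda)+h\sigma_k(\lambda)\in2\pi h\mathbb Z,\qquad k=1,\dots,N,\tag{1}$$
*and every such solution is within $O(h^2)$ of the spectrum.*

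Besides the proof itself, the new points are the weaker spectral data, part (b), and Proposition 2.

## 2. The spectrum determines the periods

A *progression* is a set $a+d\mathbb Z$ with step $d>0$.

**Lemma 3.** *Let $A_1,\dots,A_N$ be progressions with pairwise incommensurable steps. Then they are exactly the maximal progressions contained in their union.*

*Proof.* Two progressions with two common points have commensurable steps. So a progression $A\subset\bigcup A_l$ meets at most one $A_l$ in more than one point. Hence all but finitely many points of $A$ lie in a single $A_k$. In particular two consecutive points do, and so $A\subset A_k$. Finally, no $A_k$ contains another. ∎

**Proposition 4.** *Under the hypotheses of Theorem 1, $p$ and $\tilde p$ have the same period functions on every open interval $J\subset I$ of common regular values.*

*Proof.* By (W), each function $jT_k-j'T_l$ has isolated zeros. So for all but countably many $E\in J$, the numbers $T_k(E)$ are pairwise incommensurable, and so are the numbers $\tilde T_l(E)$. Fix such an $E$.

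Pass to a subsequence of $h$ along which each phase $S_k(E)/h+\sigma_k(E)$ converges modulo $2\pi$, say to $\theta_k$. Do the same for $\tilde P$. For $\lambda=E+h\mu$ with $\mu$ bounded, (1) becomes
$$\theta_k+T_k(E)\mu+o(1)\in2\pi\mathbb Z .$$
Therefore the set of limits of sequences $(\lambda_h-E)/h$, with $\lambda_h\in\operatorname{Spec}P_h$, is
$$\bigcup_k\frac{2\pi\mathbb Z-\theta_k}{T_k(E)} .$$
An error $o(h)$ does not affect these limits, so $\tilde P$ gives the same set. By Lemma 3, $\{T_k(E)\}_k=\{\tilde T_l(E)\}_l$.

Now fix $k$. Every $E\in J$ is a limit of such energies $E_n\ne E$. Along a subsequence, $T_k(E_n)=\tilde T_l(E_n)$ with $l$ fixed, so $T_k-\tilde T_l$ is flat at $E$. Thus the finitely many closed sets
$$\{E\in J:\ T_k-\tilde T_l\text{ is flat at }E\}$$
cover $J$. They are disjoint by (W) for $\tilde p$. Since $J$ is connected, one of them is all of $J$, and $T_k=\tilde T_l$ for that $l$. The converse inclusion follows by symmetry. ∎

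The spectrum plays no further role.

## 3. The periods determine the local pieces

Let $\omega=dx\wedge d\xi$. Define $X$ by $\iota_X\omega=dp$, and let $\phi^t$ be its flow. For a smooth function $u$, define the *shift* $\phi_u(z)=\phi^{u(z)}(z)$. Then
$$p\circ\phi_u=p,\qquad \phi_u^*\omega=(1+Xu)\,\omega.\tag{2}$$
Indeed, $d\phi_u$ is the map $v\mapsto v+du(v)X$, of determinant $1+Xu$, followed by the area-preserving map $d\phi^t$ with $t=u(z)$. This is the classical way to conjugate time changes of a flow.

Near a critical point of energy $c$, the Morse lemma gives an orientation-preserving chart $\kappa$ with
$$p\circ\kappa=c+q,\qquad q=\pm\tfrac12(x^2+y^2)\ \text{ or }\ q=xy .$$
(Exchanging $x$ and $y$ corrects the orientation.) Write $\kappa^*\omega=w\,dx\wedge dy$ with $w>0$. In this chart $X=Y/w$, where $Y=q_y\partial_x-q_x\partial_y$. So the time along an orbit is $dt=w\,ds$, where $s$ is the time of the linear field $Y$.

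Let $\tilde\kappa$ be such a chart for $\tilde p$, with the same $c$ and $q$. Formula (2) gives the following rule.

**(∗)** If $\tilde w-w=Yu$ with $u$ smooth, then replacing $\kappa$ by $\phi_u\circ\kappa$ makes $w=\tilde w$ near the origin.

The new map is a chart near the origin because its Jacobian is $\tilde w>0$. The change moves points only along their orbits. Afterwards $\tilde\kappa\circ\kappa^{-1}$ is a local isomorphism.

Now let $U$ be a small interval around $c\in I$. By properness, $p^{-1}(U)$ has one component for each component of $p^{-1}(c)$. There are three kinds. We shrink $U$ freely.

### Cylinders

A regular circle lies in a cylinder. On a cylinder over any interval, choose a smooth section of $p$ and measure the time $t$ from it. This gives coordinates
$$(t \bmod T(E),\ E),\qquad p=E,\qquad \omega=dt\wedge dE .$$
So two cylinders with the same period function are isomorphic. Since isomorphisms commute with the flows, they are exactly the maps
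$$(t,E)\mapsto(t+b(E),E),\qquad b\text{ smooth}.\tag{3}$$

### Discs

An extremum lies in a disc. The disc has one period function, $\int_0^{2\pi}w\,ds$, which is bounded and is defined on one side of $c$.

**Lemma 5.** *Two discs with the same period function are isomorphic for small $U$.*

*Proof.* Let $R_s$ be the flow of $Y$, which consists of rotations, and put $f=\tilde w-w$. Equality of the periods says that $\int_0^{2\pi}f\circ R_s\,ds=0$. Integration by parts then shows that
$$u=\frac1{2\pi}\int_0^{2\pi}s\,f\circ R_s\,ds$$
solves $Yu=f$. Apply (∗). ∎

### Pairs of pants

At a saddle, normalise $c=0$. Here $Y=x\partial_x-y\partial_y$. Take a square $Q=[-r,r]^2$ inside the chart. Orbits of small energy $E$ enter $Q$ at $\pm(E/r,r)$ and leave it at $\pm(r,E/r)$.

The component of $p^{-1}(0)$ through the saddle is compact and, by (M), contains no other critical point. Outside $Q$ it therefore consists of two orbit arcs, each leading from an exit to an entrance. Nearby orbits sweep out two strips. So the corresponding component of $p^{-1}(U)$, a *pair of pants*, is the cross $D=Q\cap\{xy\in U\}$ with two strips attached.

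Let $\tau_\pm(E)$ be the time spent in the strip that starts at $\pm(r,E/r)$. The flow is transverse to the sides of $Q$, so $\tau_\pm$ is smooth on all of $U$, including $E=0$.

Suppose the strips lead from $\pm(r,E/r)$ to $\pm(E/r,r)$, with matching signs. Then:

- for $E>0$ there are two orbits, one through the first quadrant and strip $+$, the other through the third quadrant and strip $-$;
- for $E<0$ there is one orbit, through both remaining quadrants and both strips.

With the other attachment there are two orbits for $E<0$ and one for $E>0$. In both cases all three periods tend to infinity as $E\to0$, because crossing $Q$ takes $Y$-time $\log(r^2/|E|)$.

We need a classical lemma [GS, CV], and include its proof.

**Lemma 6.** *Let $f$ be smooth near $Q$.*

*(i) If $f$ is flat at the origin, then $f=Yu$ on $Q$ with $u$ smooth.*

*(ii) In general, $f=Yu+g(xy)$ on $Q$ with $u$ and $g$ smooth.*

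*Proof.* (i) We may assume that $f$ has compact support. Let $\chi$ be a smooth function of the polar angle, equal to $1$ near the $x$-axis and to $0$ near the $y$-axis. By flatness, $f_1=\chi f$ and $f_2=(1-\chi)f$ are smooth. For every $n$, all derivatives of $f_1$ are $O(|x|^n)$ and all derivatives of $f_2$ are $O(|y|^n)$. Hence
$$u(x,y)=\int_0^\infty\big[f_1(e^{-s}x,e^sy)-f_2(e^sx,e^{-s}y)\big]\,ds$$
converges locally uniformly with all derivatives. Differentiating gives $Yu=f_1+f_2$.

(ii) Since $Y(x^iy^j)=(i-j)x^iy^j$, the equation can be solved in formal power series. Realise the two series by Borel's lemma, and apply (i) to the flat remainder. ∎

**Lemma 7.** *Two pairs of pants with the same three period functions are isomorphic for small $U$.*

*Proof.* Changing the signs of both symbols if necessary, assume that the side with two orbits is $E>0$. Rotating one chart by $\pi$ if necessary, assume that the first-quadrant orbits have the same period function. Then so do the third-quadrant orbits.

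*Step 1: match the crosses.* Write $\tilde w-w=Yu+g(xy)$. For $E>0$, equality of the first-quadrant periods gives
$$\tau_+(E)-\tilde\tau_+(E)=\int(\tilde w-w)\,ds=u(r,E/r)-u(E/r,r)+g(E)\log(r^2/E).$$
So $g(E)\log E$ extends smoothly across $0$. By Taylor's formula, no smooth function is asymptotic to $aE^n\log E$ with $a\neq0$. Hence $g$ is flat at $0$.

By Lemma 6(i), the term $g(xy)$ can now be absorbed into $Yu$. By (∗), we may assume that $w=\tilde w$ near $Q$, after shrinking $Q$ and $U$ and redefining $\tau_\pm,\tilde\tau_\pm$ accordingly.

*Step 2: match the strips.* The times spent in $Q$ now agree. Equality of the periods therefore gives $\tau_\pm=\tilde\tau_\pm$ for $E>0$, and $\tau_++\tau_-=\tilde\tau_++\tilde\tau_-$ for $E<0$. Thus
$$\delta:=\tilde\tau_+-\tau_+=\tau_--\tilde\tau_-$$
is smooth on $U$ and vanishes for $E\ge0$. In particular it is flat at $0$.

Put $v=\delta(xy)$ for $x>0$, and $v=0$ for $x\le0$. Then $v$ is smooth and $Yv=0$. Replace $\tilde\kappa$ by $\tilde\phi_v\circ\tilde\kappa$. For small $U$ this is again a chart near $D$, because $v$ is small and the shift by $-v$ inverts the shift by $v$. By (2), $\tilde w$ is unchanged.

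Only points of the quadrant $x>0>y$ move, and they advance by time $\delta(E)$. For $E<0$, this quadrant contains the start of strip $+$ and the end of strip $-$. So $\tilde\tau_+$ decreases by $\delta$ and $\tilde\tau_-$ increases by $\delta$. Now $\tilde\tau_\pm=\tau_\pm$ on $U$.

Define $\Phi=\tilde\kappa\circ\kappa^{-1}$ on the cross. On each strip, let $\Phi$ preserve the energy and the time elapsed since leaving $Q$. The map $\tilde\kappa\circ\kappa^{-1}$ carries $X$ to $\tilde X$ near the cross, and the transit times agree. Hence the two definitions agree near both ends of each strip. So $\Phi$ is a diffeomorphism preserving the energy. It is symplectic because $w=\tilde w$ on the cross and $\omega=dt\wedge dE$ on the strips. ∎

## 4. Proof of Theorem 1

**Matching the pieces.** Let $c\in I$ be a critical value of $p$ or of $\tilde p$. By Proposition 4, the two symbols have the same period functions on each side of $c$. By (W), different cylinders of one symbol have different period functions on every subinterval.

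The period functions that are unbounded near $c$ are those of the pair of pants. So either neither symbol has a saddle at level $c$, or both do and Lemma 7 applies.

Let $B^-$ and $B^+$ be the sets of bounded period functions just below and just above $c$. A cylinder crossing level $c$ contributes one element to each. A minimum contributes only to $B^+$, and a maximum only to $B^-$. By (M), the number $|B^+|-|B^-|$ is $1$, $-1$ or $0$ according as level $c$ contains a minimum, a maximum or neither. Thus $p$ and $\tilde p$ have the same critical values, with the same types.

Suppose there is no maximum at level $c$; otherwise exchange the two sides. Following cylinders across $c$ defines injections
$$\alpha_c,\ \tilde\alpha_c:B^-\to B^+$$
for $p$ and $\tilde p$. Both $\alpha_c(T)$ and $\tilde\alpha_c(T)$ continue $T$ smoothly, so they differ by $O(|E-c|^\infty)$. Hence $\alpha_c=\tilde\alpha_c$ unless $c$ is a tie.

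**Gluing.** Assume that $\alpha_c=\tilde\alpha_c$ for every critical value $c$. Then the cylinders crossing $c$ have the same period functions for both symbols. If an element of $B^+$ is left over, it is the period function of both discs. By §3 there are isomorphisms
$$\Phi_c:p^{-1}(U_c)\to\tilde p^{-1}(U_c)$$
over small disjoint intervals $U_c\ni c$.

Let $Z$ be a cylinder over a regular interval $J$, and let $\tilde Z$ be the unique cylinder of $\tilde p$ over $J$ with the same period function. If $c\in I$ is an endpoint of $J$, then $\Phi_c$ preserves periods, so it sends the part of $Z$ over $U_c$ into $\tilde Z$. There it has the form (3), with some function $b_c$.

Choose a smooth function $b$ on $J$ that equals $b_c$ near each such endpoint, and map $Z$ to $\tilde Z$ by (3). Use $\Phi_c$ on the critical level $c$. The resulting map is bijective on every level and coincides with $\Phi_c$ near level $c$. It is therefore an isomorphism over $I$. This proves (a).

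For (b), all the symbols $\tilde p$ have the same critical values and period functions. The gluing argument shows that any two of them with the same family $(\tilde\alpha_c)_c$ are isomorphic. There are only finitely many such families. ∎

If an endpoint of $I$ is regular for both symbols, the sections and the functions $b$ can be chosen smooth up to it. The isomorphism then extends over that endpoint.

## 5. Proof of Proposition 2

This section is not needed for Theorem 1. We take two wells whose periods have flat contact at the minimum of a third well, and exchange their upper halves.

**The symbols.** Let $I=(-\frac14,\frac14)$ and $\beta(E)=e^{-1/E^2}$, with $\beta(0)=0$. Put
$$G_1(E)=1+E,\qquad G_2(E)=1+E+\int_0^E\beta,\qquad G_3(E)=\sqrt2\,E .$$
Choose smooth nondecreasing functions $F_k$ on $\mathbb R$ such that $F_k(G_k(E))=E$ for $|E|\le\frac12$ and $F_k=1$ on $[2,\infty)$.

The function $F_1-F_2$ is flat at $1$. Exchanging $F_1$ and $F_2$ on $[1,\infty)$ therefore gives smooth functions $\tilde F_1,\tilde F_2$. Let $\tilde F_3=F_3$. With $\rho_k=\frac12((x-10k)^2+\xi^2)$, set
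$$p=1+\sum_{k=1}^3(F_k(\rho_k)-1),\qquad \tilde p=1+\sum_{k=1}^3(\tilde F_k(\rho_k)-1).$$

The three wells are disjoint. The only critical point over $\bar I$ is the nondegenerate minimum of the third well, at level $0$. On each side of $0$, both symbols have the period functions $2\pi$ and $2\pi(1+\beta)$, together with $2\pi\sqrt2$ for $E>0$. Since $\sqrt2$ is irrational and $\beta'(E)\ne0$ for $E\ne0$, condition (W) holds.

However, $p^{-1}(I)$ has a component on which the period is identically $2\pi$, and $\tilde p^{-1}(I)$ has none. So the symbols are not isomorphic.

**The operators.** The harmonic oscillator $H_k=\operatorname{Op}^w_h(\rho_k)$ has eigenvalues $\lambda_n=h(n+\frac12)$, with normalised Hermite eigenfunctions $e_{k,n}$. We use the standard functional calculus [DS, Chapter 8]: for $f\in C_c^\infty$, the operator $f(H_k)$ has a rapidly decreasing classical symbol, with leading term $f(\rho_k)$ and all terms supported in $\rho_k^{-1}(\operatorname{supp}f)$.

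Taking $f=1$ on $[0,2]$, with support in $(-1,3)$, gives $f(H_k)f(H_l)=O(h^\infty)$ for $k\ne l$. So the $O(1/h)$ vectors $e_{k,n}$ with $\lambda_n\le2$ have Gram matrix $\Gamma=1+O(h^\infty)$. Orthonormalise them by $\Gamma^{-1/2}$. Their Schwartz seminorms grow at most polynomially in $1/h$, so this changes them by $O(h^\infty)$ in Schwartz space.

Let $\Pi_{k,n}$ be the orthogonal projections onto the new vectors, and put
$$P=1+\sum_{k,\ \lambda_n\le2}(F_k(\lambda_n)-1)\,\Pi_{k,n}.$$
The Weyl symbol of $P$ differs from that of $1+\sum_k(F_k-1)(H_k)$ by $O(h^\infty)$ in Schwartz space. Hence $P$ satisfies (A), with $m=0$ and principal symbol $p$.

Define $\tilde P$ in the same way from the $\tilde F_k$. For each $n$, the numbers $\tilde F_k(\lambda_n)$ are a permutation of the numbers $F_k(\lambda_n)$. So $P$ and $\tilde P$ are unitarily equivalent. ∎

Deleting the third well gives an isospectral, non-isomorphic pair with no critical value in $I$. Thus it is also not enough to impose (W) only between consecutive critical values.

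## References

[C] Y. Colin de Verdière, *A semi-classical inverse problem II: reconstruction of the potential*, in Geometric Aspects of Analysis and Mechanics, Progr. Math. 292, Birkhäuser, 2011; arXiv:0802.1643.

[CP] Y. Colin de Verdière and B. Parisse, *Singular Bohr–Sommerfeld rules*, Comm. Math. Phys. 205 (1999), 459–500.

[CV] Y. Colin de Verdière and J. Vey, *Le lemme de Morse isochore*, Topology 18 (1979), 283–293.

[DS] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[DMT] J.-P. Dufour, P. Molino and A. Toulet, *Classification des systèmes intégrables en dimension 2 et invariants des modèles de Fomenko*, C. R. Acad. Sci. Paris Sér. I 318 (1994), 949–952.

[GS] V. Guillemin and D. Schaeffer, *On a certain class of Fuchsian partial differential equations*, Duke Math. J. 44 (1977), 157–199.

[IKM] A. Izosimov, B. Khesin and M. Mousavi, *Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics*, Ann. Inst. Fourier 66 (2016); arXiv:1504.05629.

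[LF] Y. Le Floch, *Théorie spectrale inverse pour les opérateurs de Toeplitz 1D*, thesis, Université de Rennes 1, 2014.

[V1] S. Vũ Ngọc, *Bohr–Sommerfeld conditions for integrable systems with critical manifolds of focus-focus type*, Comm. Pure Appl. Math. 53 (2000), 143–217.

[V2] S. Vũ Ngọc, *Symplectic inverse spectral theory for pseudodifferential operators*, in Geometric Aspects of Analysis and Mechanics, Progr. Math. 292, Birkhäuser, 2011. Statements are quoted from arXiv:0808.2862.

[V3] S. Vũ Ngọc, *Quantum footprints of Liouville integrable systems*, Rev. Math. Phys., doi:10.1142/S0129055X20600144; arXiv:2009.09207.

[V4] S. Vũ Ngọc, *WKB for semiclassical operators: How to fly over caustics (and more)*, arXiv:2603.25601 (2026).
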